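\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\wed}{wed}

\title[Toric colorable seeds through their cofacets]{Toric colorable seeds of Picard number at most four through their cofacets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Choi, Jang, and Vall\'ee counted the toric colorable seeds of Picard number at most four with two computer searches: an enumeration mod~$2$, and a search for integral lifts. We replace the second by a short double count on pairs of skew lines over $\Z_2$, valid for all weak pseudo-manifolds. We reduce the first to an elementary recursion that adds one point at a time. The rows of Picard number at most three, the zero entries, and two further entries of their table are proved by hand. For the other eight entries we prove the recursion correct but have not run it, so this is not a complete new proof of the table.
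\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Toric geometry and seeds}
Let $K$ be a pure simplicial complex of dimension $n-1$ with $m$ vertices. Its \emph{Picard number} is $p=m-n$. For $R=\Z$ or $\Z_2$, a \emph{characteristic map} over $R$ assigns vectors of $R^n$ to the vertices so that each facet receives a basis. If one exists, $K$ is called \emph{toric colorable} for $R=\Z$, and \emph{$\Z_2^n$-colorable} for $R=\Z_2$. Equivalently, its Buchstaber number, respectively its real Buchstaber number, equals $p$; see \cite{BP}. The sphere underlying a complete non-singular fan is toric colorable, which ties these notions to the classification of toric manifolds.

The \emph{wedge} of $K$ at a vertex $v$ is $\wed_v(K)=(I*\Lk_K(v))\cup(\partial I*(K\setminus v))$, where $I$ is an edge on two new vertices. A PL~sphere that is not the wedge of a PL~sphere is a \emph{seed}. Choi and Park \cite{CP} showed that each Picard number has finitely many colorable seeds. The main theorem of \cite{CJV} counts them for $p\le4$.

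\begin{theorem}[Choi, Jang, and Vall\'ee]\label{thm:table}
For $p\le4$, toric colorable seeds and $\Z_2^n$-colorable seeds coincide. Their isomorphism classes are counted below, a blank meaning zero.
\begin{center}
\begin{tabular}{l*{12}{c}}
\toprule
$p\backslash n$&$1$&$2$&$3$&$4$&$5$&$6$&$7$&$8$&$9$&$10$&$11$&$>11$\\ \midrule
$1$&$1$\\
$2$&&$1$\\
$3$&&$1$&$1$&$1$\\
$4$&&$1$&$4$&$\mathit{21}$&$\mathit{142}$&$\mathit{733}$&$\mathit{1190}$&$\mathit{776}$&$\mathit{243}$&$\mathit{39}$&$\mathit{4}$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\subsection*{Enumeration of weak pseudo-manifolds}
A pure complex is a \emph{weak pseudo-manifold} if each ridge lies in exactly two facets. In \cite{CJV} these are enumerated on a GPU inside the kernels of incidence matrices, and spheres are recognized by homology. The case $n=11$ is treated separately by prescribing a vertex link. Choi and Vall\'ee \cite{CV} reproduced the count much faster, using dynamic programming over the contractions of binary matroids and a Gray code traversal of the kernels. Theirs is the closest work to our recursion, and the idea of building a complex from a link is taken from these two papers.

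\subsection*{The lifting problem}
Toric colorability is obtained in \cite{CJV} by a search over signs for each of the $3153$ seeds with $p=4$. The same authors later proved that every mod~$2$ characteristic map over a PL~sphere with $p\le4$ lifts to $\Z$ \cite{CJVlift}, again with the help of a computer. Our strategy is to fix one lift of $\Z_2^4\setminus\{0\}$ and to avoid its bad bases by a change of coordinates. It comes from \cite{CJVlift} and from Choi, Guan, Jang, and L\"u \cite{CGJL}, who apply it to the $\{0,1\}$-lift. The latter paper also lifts any thirteen vectors with no bad basis. For all fifteen, bad bases are unavoidable \cite{Ay}, and lifting can fail for spheres of larger Picard number \cite{CJ}. What we add is a lift whose bad bases lie in two skew lines, and a count showing that they can always be avoided.

\subsection*{What is proved here}
\begin{theorem}\label{thm:ours}\leavevmode
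\begin{enumerate}
\item Every mod~$2$ characteristic map over a weak pseudo-manifold of Picard number at most~$4$ is the reduction of an integral one.
\item The blank entries of Theorem~\ref{thm:table} and those in upright type are correct.
\item For $1\le n\le11$, the $n$th output of Algorithm~\ref{alg} is the number of isomorphism classes of toric colorable seeds of dimension $n-1$ and Picard number~$4$.
\end{enumerate}
\end{theorem}

The proof uses no computer and no result of \cite{CJV,CJVlift,CV}. The algorithm needs no catalogue of matroids, kernel computation, upper bound theorem, or homology computation, and $n=11$ is not a special case.

\textbf{We fall short of Theorem~\ref{thm:table} in the eight italic entries.} They require running Algorithm~\ref{alg}, which we have not done. Their numerical values, and hence the total $3153$, still rest on the computations of \cite{CJV,CV}.

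\section{Generating weak pseudo-manifolds one point at a time}

\subsection{Cofacet systems}
A \emph{$p$-system} on a finite set $S$ is a nonempty family $\cC$ of $p$-subsets of $S$ such that every $(p+1)$-subset of $S$ contains zero or two members of $\cC$. Put $n=|S|-p$, and let $K(\cC)$ be the complex with facets $S\setminus B$ for $B\in\cC$. For $n\ge1$, the condition says exactly that $K(\cC)$ is a weak pseudo-manifold; the members of $\cC$ are its \emph{cofacets}. For $n=0$ we get $\{\varnothing\}$, which we regard as the PL~sphere of dimension $-1$. A point lying in every member is not a vertex of $K(\cC)$, and is called a \emph{ghost}.

If $B\in\cC$ and $x\in S\setminus B$, the second member inside $B\cup\{x\}$ contains $x$. Thus every point of $S$ lies in a member. For $W\subseteq S$, let $\cC|W$ consist of the members contained in $W$. It is nonempty exactly when $S\setminus W$ is a face. In that case it is a $p$-system on $W$, and its complex is the link of that face.

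A \emph{coloring} of $\cC$ over $R$ is a map $\varphi\colon S\to R^p$ sending each member onto a basis; over $\Z_2$ this is the dual characteristic map of \cite{CJV}. The next lemma is the usual linear Gale duality.

\begin{lemma}\label{lem:gale}
The complex $K(\cC)$ has a characteristic map over $R$ if and only if $\cC$ has a coloring over $R$. If all mod~$2$ colorings lift to $\Z$, then so do all mod~$2$ characteristic maps.
\end{lemma}
\begin{proof}
A characteristic map, extended by zero on ghosts, is a surjection $R^S\to R^n$. A coloring gives a split injection $R^p\to R^S$ with rows $\varphi(x)$. Either one extends to a split exact sequence $0\to R^p\to R^S\to R^n\to0$. For a facet $F$, the maps $R^F\to R^n$ and $R^p\to R^{S\setminus F}$ are each bijective exactly when $R^S=R^p\oplus R^F$. This proves the first claim.

Split sequences stay exact mod~$2$, and the injection determines the surjection up to an automorphism. The second claim follows because $\GL(n,\Z)\to\GL(n,\Z_2)$ is onto, the target being generated by elementary matrices.
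\end{proof}

\subsection{Adding a point}
Let $P=\Z_2^4\setminus\{0\}$. A \emph{binary system} is a $4$-system on a subset of $P$ whose members are bases. Fix one, say $\cC$ on $S$, and a point $v\in P\setminus S$. An \emph{extension by $v$} is a binary system $\cC'$ on $S\cup\{v\}$ with $\cC'|S=\cC$.

Call a triple $T\subseteq S$ \emph{admissible} if $T\cup\{v\}$ is a basis. The extensions are the families $\cC\cup\{T\cup\{v\}:T\in D\}$, where $D$ is a set of admissible triples such that
\begin{equation}\label{eq:ext}
|\cC\cap\{Q\}|+|\{T\in D:T\subset Q\}|\in\{0,2\}\qquad\text{for every $4$-subset $Q$ of $S$.}
\end{equation}
If $Q$ contains no admissible triple, then $Q$ is not a basis and its condition holds automatically.

Order $S$, and list the admissible triples lexicographically as $T_1,\dots,T_N$. Attach each remaining condition to the last admissible triple in its set $Q$. Put $\cX_0=\{\varnothing\}$. Let $\cX_i$ consist of those sets $D$ and $D\cup\{T_i\}$, with $D\in\cX_{i-1}$, that satisfy the conditions attached to $T_i$.

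\begin{proposition}\label{prop:ext}
The set $\cX_N$ lists the extensions of $\cC$ by $v$, and $|\cX_i|\le256$ for every $i$.
\end{proposition}
\begin{proof}
Each condition is tested once all its triples are decided, which gives the first claim. If a condition is attached to $T_i$, parity allows at most one of $D$ and $D\cup\{T_i\}$. So it suffices to show that at most eight triples have no condition attached.

Let $T=\{a<b<c\}$ be such a triple, and use bars for images in $\Z_2^4/\langle v\rangle$. For $x\in S\setminus T$, write $\bar x=\sum_{t\in U}\bar t$ with $\varnothing\ne U\subseteq T$. The other admissible triples in $T\cup\{x\}$ arise by replacing some $t\in U$ by $x$. If $x<\min U$, they all precede $T$, and a condition is attached to $T$. Hence $x>\min U$.

It follows that $a=\min S$, that $b$ is the least point with image in $\Lambda=\langle\bar b,\bar c\rangle$, and that $c$ is the least point with image $\bar c$. There are four choices of $\Lambda\not\ni\bar a$, and then at most two choices of $\bar c$.
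\end{proof}

The counting above is that of bases with no broken circuit; compare \cite{Bj}.

\section{Preparation for the recursion}

\subsection{Seeds and finiteness}
Two distinct points are \emph{twins} if no member of $\cC$ contains both. The results of this subsection are essentially due to Choi and Park \cite{CP}; we include the proofs.

\begin{lemma}\label{lem:twins}
Exchanging two twins preserves $\cC$. Suppose moreover that $K=K(\cC)$ is a PL~sphere without ghosts. Then $K$ is a seed if and only if no edge joins two twins, and two non-adjacent twins are the poles of a suspension.
\end{lemma}
\begin{proof}
Let $x,y$ be twins and $x\in B\in\cC$. The second member inside $B\cup\{y\}$ contains $y$, so it omits $x$. This proves the first claim.

Put $L=\Lk_K(y)$. Every facet of $K$ contains $x$ or $y$. By the first claim, the facets of $K$ are therefore the sets $F\cup\{y\}$ for all facets $F$ of $L$, and the sets $F\cup\{x\}$ for those $F$ that omit $x$. So $K$ is $\wed_x(L)$ if $x$ is a vertex of $L$, and is the suspension of $L$ otherwise. Conversely, the two new vertices of a wedge are adjacent twins.
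\end{proof}

Let $s(n,p)$ be the number of isomorphism classes of $\Z_2^n$-colorable seeds of dimension $n-1$ and Picard number $p$. Let $t(n,p)$ count those without twins. To account for $\{\varnothing\}$, set $s(0,0)=1$ and $s(k,0)=s(0,k)=0$ for $k>0$.

\begin{proposition}\label{prop:finite}
For $n,p\ge1$ we have $s(n,p)=t(n,p)+s(n-1,p-1)$. Moreover, $t(n,p)=0$ if $n+p\ge2^p$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:twins}, a seed with twins is the suspension $K$ of a PL~sphere $L$, with poles $x,y$. The cofacets of $K$ are $B\cup\{x\}$ and $B\cup\{y\}$, for the cofacets $B$ of $L$. So the twins of $K$ are $x,y$ and the twins of $L$, and $K$ is a seed exactly when $L$ is a seed or $\{\varnothing\}$.

A coloring $\varphi$ for $K$ gives one for $L$ modulo $\varphi(x)$. A coloring for $L$ gives one for $K$ by sending both poles to a new basis vector. Finally, $K$ determines $L$ up to isomorphism: a second pair of poles gives $K=S^0*S^0*L'$, and either pair leaves $S^0*L'$. This proves the formula.

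Without twins, any two points lie in a common member. A mod~$2$ coloring is then an injection into $\Z_2^p\setminus\{0\}$, which gives the bound.
\end{proof}

\subsection{Recognizing PL~spheres}
We use the following standard facts \cite{RS}. Links in a PL~sphere are PL~spheres. A pure complex whose vertex links are PL~spheres is a closed PL~manifold. In such a manifold, a regular neighborhood of a collapsible subcomplex is a PL~ball. Two PL~balls glued along their whole boundaries form a PL~sphere.

The next argument is that of Bagchi and Datta \cite{BD}. Their main difficulty, collapsing acyclic complexes on seven vertices, disappears on four.

\begin{proposition}\label{prop:sphere}
Let $\cC$ be a $4$-system with $n\ge1$, and fix $B\in\cC$. Let $\Delta$ be the subcomplex of $K=K(\cC)$ induced on $B$. Then $K$ is a PL~sphere if and only if all its vertex links are PL~spheres, $\Delta$ is connected, and $\chi(\Delta)=1$.
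\end{proposition}
\begin{proof}
The facet $F=S\setminus B$ and $\Delta$ are induced on complementary sets, so $|K|\setminus|F|$ deformation retracts onto $|\Delta|$. If $K$ is a sphere, $\Delta$ is acyclic by Alexander duality. This proves necessity.

Conversely, assume the three conditions. If $n=1$, then $K=S^0$, so let $n\ge2$. Since $\chi(\Delta)=1$, the complex $\Delta$ is either a solid tetrahedron or has at most three triangles. Any one, two, or three triangles of a tetrahedron have a free edge. So in the second case $\Delta$ collapses to a connected graph with $\chi=1$, that is, to a tree. Hence $\Delta$ is collapsible.

The derived neighborhoods of $F$ and $\Delta$ in the PL~manifold $K$ are thus PL~balls. They cover $K$ and meet exactly in their common boundary, so $K$ is a PL~sphere.
\end{proof}

\section{Toric colorable PL~spheres of Picard number at most four}

\subsection{The entries found by hand}\label{sec:hand}
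We compute $s(n,p)$ here; the passage to toric colorability is in Section~\ref{sec:lift}.

The only $0$-sphere has two vertices. With Proposition~\ref{prop:finite}, this gives $t(n,1)=t(n,2)=0$ for all $n\ge1$, and $t(n,3)=0$ unless $2\le n\le4$. The next lemma is a small case of the description of $3$-systems by Frankl and F\"uredi \cite{FF}.

\begin{lemma}
We have $t(2,3)=t(4,3)=1$ and $t(3,3)=0$.
\end{lemma}
\begin{proof}
Let $\cC$ be the $3$-system of a sphere on at most seven vertices, without twins. Fix $v\in S$, and let $G$ be the graph on $S\setminus\{v\}$ whose edges are the pairs $ab$ with $\{v,a,b\}\in\cC$.

The condition on $\{v,a,b,c\}$ shows that $G$ has no triangle, and that $\{a,b,c\}\in\cC$ exactly when it spans one edge. So $G$ determines $\cC$. No four vertices induce two disjoint edges, since all four of their triples would be members. As there are no twins, $G$ has no isolated vertex and no two vertices with the same neighborhood.

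If $G$ is not bipartite, it contains an induced $5$-cycle. A sixth vertex would have zero, one, or two neighbors. It would then respectively be isolated, create two induced disjoint edges, or repeat a neighborhood. So $G$ is the $5$-cycle and $|\cC|=10$. This is impossible, since a $2$-sphere with six vertices has eight facets.

Thus $G$ is bipartite, and on each side the neighborhoods are nested, nonempty, and distinct. Both sides therefore have the same size $k$, and the neighborhoods have sizes $1,\dots,k$. So $k$ determines $G$, and $|S|=2k+1$. Hence $t(3,3)=0$, while $t(2,3)$ and $t(4,3)$ are at most~$1$.

The pentagon is colorable and has no twins. The boundary of the cyclic $4$-polytope on $\Z/7$ has cofacets $\{i,i+1,i+2\}$ and $\{i,i+1,i+4\}$. They cover every pair, and none is a line $\{i,i+1,i+3\}$ of the Fano plane. So it too is colorable and has no twins.
\end{proof}

Proposition~\ref{prop:finite} now gives the first three rows of the table. It also gives $s(n,4)=0$ for $n>11$, and
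\begin{equation}\label{eq:st}
s(n,4)=t(n,4)+\begin{cases}1&\text{if }3\le n\le5,\\0&\text{otherwise.}\end{cases}
\end{equation}

Clearly $s(1,4)=0$. The hexagon is a colorable seed, so $s(2,4)=1$. There are five simplicial $2$-spheres with seven vertices \cite{Gr}, and exactly one of them, the wedge of the hexagon, is not a seed. Every planar graph on at most seven vertices has a vertex of degree at most four, so Kempe's chain argument colors it with four colors. Using $e_1,e_2,e_3,e_1+e_2+e_3$ as colors gives a characteristic map. Hence $s(3,4)=4$.

\subsection{The recursion for the remaining entries}
Call two binary systems \emph{equivalent} if an element of $\GL(4,\Z_2)$ carries one to the other.

\begin{algorithm}\label{alg}
Let $\cL_0$ contain only the system whose single member is the standard basis. For $n=1,\dots,11$, do the following.
\begin{enumerate}
\item Form all extensions of the systems in $\cL_{n-1}$ by Proposition~\ref{prop:ext}, and keep one from each equivalence class.
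\item Put such a system $\cC$ in $\cL_n$ if every nonempty $\cC|(S\setminus\{x\})$ is equivalent to a system in $\cL_{n-1}$, and the complex $\Delta$ of one member is connected with $\chi(\Delta)=1$.
\item Take the systems in $\cL_n$ with no twins and no ghosts. Identify $\cC$ and $\cC'$ when $\cC'=\varphi(\cC)$ for a mod~$2$ coloring $\varphi$ of $\cC$. Output the number of classes, increased by one if $3\le n\le5$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:alg}
The $n$th output of Algorithm~\ref{alg} is $s(n,4)$.
\end{proposition}
\begin{proof}
We claim that $\cL_n$ represents the binary systems on $n+4$ points whose complex is a PL~sphere. This holds for $n=0$. For $n\ge1$, such a sphere has a vertex $v$, whose link is a PL~sphere. By induction, its system is equivalent to an extension of a system in $\cL_{n-1}$, so it is represented in step~(1). Step~(2) is the test of Proposition~\ref{prop:sphere}, and the claim follows.

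The systems taken in step~(3) give colorable seeds, by Lemmas~\ref{lem:gale} and~\ref{lem:twins}. Every colorable seed without twins occurs, because its colorings are injective. An isomorphism $K(\cC)\to K(\cC')$ is a bijection carrying $\cC$ to $\cC'$, which is the same as a coloring of $\cC$ with image $\cC'$. So there are $t(n,4)$ classes, and \eqref{eq:st} finishes the proof.
\end{proof}

\subsection{Toric colorability}\label{sec:lift}
A \emph{line} of $P$ is a triple $\{x,y,x+y\}$, and a \emph{skew pair} is an unordered pair of disjoint lines. A basis contained in the union of a skew pair has two points on each line.

\begin{lemma}\label{lem:lattice}
For every skew pair $\{\ell,\ell'\}$ there is a map $\psi\colon P\to\Z^4$, with $\psi(x)\equiv x\pmod 2$, that sends each basis not contained in $\ell\cup\ell'$ to a basis of $\Z^4$.
\end{lemma}
\begin{proof}
Let $D_4\subset\Z^4$ be the lattice of vectors with even coordinate sum, which has index~$2$. Consider the twelve \emph{short} vectors $e_i\pm e_j$ with $i<j$, and the three \emph{long} vectors
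\[
a=(2,0,0,0),\qquad b=(1,1,1,1),\qquad c=b-a.
\]
Nonzero vectors of $2D_4$ have squared length at least $8$, so none of the fifteen lies in $2D_4$. If two of them, $u$ and $w$, were congruent modulo $2D_4$, then $|u+w|^2\ge8$ and $|u-w|^2\ge8$. This would force them to be long and orthogonal, and no two of $a,b,c$ are orthogonal. So the fifteen vectors represent the nonzero classes of $D_4/2D_4$.

The classes of $a,b,c$ form a line. Those of $e_2-e_3$, $e_3-e_4$, $e_2-e_4$ form a disjoint line. Choose an isomorphism $\Z_2^4\to D_4/2D_4$ taking $\ell,\ell'$ to these lines, and lift it to an isomorphism $\Z^4\to D_4$. Our fifteen vectors then define $\psi$.

Take four of them that form a basis modulo $2D_4$. They generate a subgroup of odd index $k$ in $D_4$, and their determinant is $\pm2k$. Suppose $k\neq1$, so that $|\det|\ge6$. With at most one long vector, Hadamard's inequality gives $|\det|\le2(\sqrt2)^3<6$. The three long vectors are dependent. So exactly two of the four are long.

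Any two long vectors span a parallelogram of area $\sqrt{12}$, whose orthogonal complement is
\[
\Pi=\{x: x_1=0,\ x_2+x_3+x_4=0\}.
\]
The three short vectors representing $\ell'$ lie in $\Pi$. The other nine project to vectors of squared length $2/3$ in $\Pi$. If one of these nine were used, we would get $|\det|\le\sqrt{12}\cdot\sqrt2\cdot\sqrt{2/3}=4$. Hence the basis lies in $\ell\cup\ell'$.
\end{proof}

\begin{lemma}\label{lem:count}
For every binary system $\cC$ on $S\subseteq P$, there is a skew pair whose union contains no member of $\cC$.
\end{lemma}
\begin{proof}
Let $\varepsilon=|P\setminus S|$. If $\varepsilon\ge2$, take a line through two missing points and any line disjoint from it. So let $\varepsilon\in\{0,1\}$, and suppose that the union of every skew pair contains a member.

There are $35$ lines, each disjoint from $16$ others. So there are $280$ skew pairs, and each point lies in the union of $112$ of them. If a union passes through the missing point, it has five points in $S$ and contains two members. If a union lies in $S$, the complements of its members form a nonempty graph on six points with all degrees $0$ or $2$. Every edge joins the two lines, so this graph has no triangle and hence has at least four edges. Each basis lies in the union of exactly three skew pairs, one for each way of splitting it in halves. Therefore
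\[
3|\cC|\ \ge\ 4\cdot280-2\cdot112\,\varepsilon\ =\ 1120-224\,\varepsilon.
\]

A basis together with the sum of its vectors is a \emph{frame}. Any four points of a frame form a basis whose sum is the fifth. So the $840$ bases fall into $168$ frames, of which $56$ pass through each point. A frame inside $S$ contains at most two members, and a frame through the missing point contains at most one. Therefore
\[
3|\cC|\ \le\ 3(2\cdot168-56\,\varepsilon)\ =\ 1008-168\,\varepsilon.
\]
The two bounds force $\varepsilon\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ours}]
By Lemma~\ref{lem:gale}, for (1) it suffices to lift a mod~$2$ coloring $\varphi$ of a $p$-system $\cC$. If $p\le3$, the usual $\{0,1\}$-lift works, since a $\{0,1\}$-matrix of order at most three has determinant at most $2$ in absolute value.

Let $p=4$, and let $S_0$ contain one point from each fiber of $\varphi$. Points in one fiber are twins. By Lemma~\ref{lem:twins}, every member of $\cC$ therefore has the same image as a member of $\cC|S_0$. Thus $\varphi(\cC)=\varphi(\cC|S_0)$ is a binary system. Choose a skew pair for it by Lemma~\ref{lem:count}, and then $\psi$ by Lemma~\ref{lem:lattice}. The map $\psi\circ\varphi$ is an integral coloring that lifts $\varphi$. This proves~(1).

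An integral characteristic map reduces to one mod~$2$, so by (1) the two kinds of colorability agree for $p\le4$. Parts (2) and (3) now follow from Section~\ref{sec:hand} and Proposition~\ref{prop:alg}.
\end{proof}

\appendix
\section{A program for the remaining step}
The following Python transcription of Algorithm~\ref{alg} \textbf{has not been executed}. Points of $P$ are the integers $1,\dots,15$. The function \texttt{normal} finds the ordered members with the least degree sequence, moves each to the standard basis, and keeps the least result. The function \texttt{sphere} uses that a complex on at most four vertices with $\chi=1$ is connected exactly when it has no edge or no isolated vertex.

{\footnotesize
\begin{verbatim}
from itertools import combinations as sub, permutations
from collections import Counter

def span(T):
    s = [0]
    for t in T: s += [x ^ t for x in s]
    return s
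def basis(T): return len(set(span(T))) == 16
def ground(C): return sorted({x for B in C for x in B})
def image(C, f): return tuple(sorted(tuple(sorted(f[x] for x in B)) for B in C))

def normal(C):
    d = Counter(x for B in C for x in B)
    deg = lambda B: [d[x] for x in B]
    k = min(sorted(deg(B)) for B in C)
    return min(image(C, {x: i for i, x in enumerate(span(F))})
               for B in C if sorted(deg(B)) == k
               for F in permutations(B) if deg(F) == k)

def extend(C, v):
    S, old = ground(C), set(C)
    T = [t for t in sub(S, 3) if basis(t + (v,))]
    bit = {t: 1 << i for i, t in enumerate(T)}
    tests, X = [[] for t in T], [0]
    for Q in sub(S, 4):
        m = sum(bit.get(t, 0) for t in sub(Q, 3))
        if m: tests[m.bit_length() - 1].append((m, Q in old))
    for t, E in zip(T, tests):
        X = [y for x in X for y in (x, x + bit[t])
             if all(bin(y & m).count("1") + c in (0, 2) for m, c in E)]
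    return [C + tuple(t + (v,) for t in T if x & bit[t]) for x in X]

def sphere(C, L):
    F = {s for A in C for k in range(5)
         for s in sub([x for x in C[0] if x not in A], k)}
    V, E = [{x for s in F if len(s) == k for x in s} for k in (1, 2)]
    links = [[B for B in C if v not in B] for v in ground(C)]
    return (sum((-1) ** len(s) for s in F) == 0 and E in (set(), V)
            and all(normal(D) in L for D in links if D))

def recolor(C):
    X, W = [dict(zip(C[0], (1, 2, 4, 8)))], set(C[0])
    for v in set(ground(C)) - W:
        W.add(v)
        new = [B for B in C if v in B and W.issuperset(B)]
        X = [{**f, v: y} for f in X for y in range(1, 16) if y not in f.values()]
        X = [f for f in X if all(basis([f[x] for x in B]) for B in new)]
    return {normal(image(C, f)) for f in X}

L = {((1, 2, 4, 8),)}
for n in range(1, 12):
    N = {normal(D) for C in L for v in range(1, 16)
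         if v not in ground(C) for D in extend(C, v)}
    L = {C for C in N if sphere(C, L)}
    Y = {C for C in L if not set(C[0]).intersection(*C) and
         len({e for B in C for e in sub(B, 2)}) == (n + 4) * (n + 3) // 2}
    count = int(3 <= n <= 5)
    while Y:
        Y -= recolor(Y.pop()); count += 1
    print(n, count)
\end{verbatim}
}

\end{document}
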